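\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bV}{\boldsymbol{V}}
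\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\curl}{\mathop{\mathbf{curl}}\nolimits}
\newcommand{\vdiv}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{A short proof of existence and regularity for a model in
magnetohydrodynamics with imposed pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Poirier and Seloula studied the stationary magnetohydrodynamics (MHD) system in a bounded
three-dimensional domain, with the pressure prescribed on the boundary and vanishing tangential
traces. They obtained weak solutions in $\bH^1$, their regularity in $\bW^{1,p}$ for $p>2$ and in
$\bW^{2,p}$ for $p\ge 6/5$, and a unique solution in $\bW^{1,p}$, $3/2<p<2$, for small data. We prove
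these results without the theory of the linearized system on which their proof rests. A curl-free
lifting reduces the problem, for all $p>3/2$ at once, to one quadratic equation, which is then
treated with H\"older's inequality. The estimates for large data are given in corrected form. For
$3/2<p<2$, existence turns out to require smallness of the prescribed divergence only.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set of class $\mathcal C^{1,1}$, not necessarily
simply connected. Its boundary $\Gamma$ has outward unit normal $\bn$ and connected components
$\Gamma_0,\dots,\Gamma_I$, the outer one being $\Gamma_0$. Given $\ff,\bg,h,P_0$, we look for a
velocity $\bu$, a magnetic field $\bb$, a Bernoulli pressure $P$ and constants
$\bal=(\alpha_1,\dots,\alpha_I)$ such that, for $1\le i\le I$,
\begin{equation}\label{MHD}\tag{MHD}
\left\{\begin{aligned}
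&-\Delta\bu+(\curl\bu)\times\bu+\nabla P-(\curl\bb)\times\bb=\ff,\qquad \vdiv\bu=h\quad\text{in }\Omega,\\
&\curl\curl\bb-\curl(\bu\times\bb)=\bg,\qquad \vdiv\bb=0\quad\text{in }\Omega,\\
&\bu\times\bn=\bb\times\bn=\zero\ \text{ on }\Gamma,\qquad
  P=P_0\ \text{ on }\Gamma_0,\qquad P=P_0+\alpha_i\ \text{ on }\Gamma_i,\\
&\langle\bu\cdot\bn,1\rangle_{\Gamma_i}=\langle\bb\cdot\bn,1\rangle_{\Gamma_i}=0 .
\end{aligned}\right.
\end{equation}

For the Stokes and Navier--Stokes equations, pressure conditions of this kind were treated in
Hilbert spaces in \cite{CMP} and in $L^p$ in \cite{AS1,AS2}. For the MHD system with a Dirichlet
condition on the velocity, see \cite{GMP,AB}. The results on \eqref{MHD} are due to Poirier and
Seloula \cite{PS}, who announced them in \cite{PSnote}, and we know of no other proof. Most of
\cite{PS} concerns the linearized system, which has variable coefficients. It is solved in turn in
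$\bH^1$, in $\bW^{2,p}$ by mollifying the coefficients, in $\bW^{1,p}$ for $p>2$, and in $\bW^{1,p}$
for $p<2$ by duality. Along the way, three variational formulations are shown to be equivalent to
boundary value problems by means of De Rham type theorems.

Three observations make these steps unnecessary.
\begin{itemize}
\item The map sending a test field to its divergence and its fluxes has a right inverse with
curl-free values. Transposing this inverse produces $P$, $\bal$ and the boundary condition on $P$ in
one step. It also shows that no multiplier appears in the induction equation.
\item With $U=(\bu,\bb)$, the nonlinear terms are bounded pointwise by $C|U||\nabla U|$. This is
enough to run both fixed point arguments around the constant coefficient operator $\curl\curl$.
\item When $p<2$ the solutions may have infinite energy, but the difference of two solutions never
does. One energy identity therefore gives both uniqueness statements.
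\end{itemize}
The only elliptic results we quote concern the scalar Laplacian and $\curl\curl$. They are also
inputs of \cite{PS}, and nothing proved in \cite{PS} is used.

The tools themselves are known. The lifting appears in \cite{AS1,PS}, where it serves to remove $h$
and to correct fluxes. Recovering a pressure from the surjectivity of the divergence is classical
\cite{GR}. So are the Leray--Schauder argument \cite{Lad} and the cancellation of the coupling terms
\cite{GMP}. The bootstrap for $p>2$ is a quantitative form of the one in \cite{PS}. The splitting of
large rough data in Theorem~\ref{T4}(iii) is taken from the theory of very weak solutions of the
Navier--Stokes equations \cite{MP,Kim,ARB}.

Section~2 states the results and Section~3 collects the background. The reduction is carried out in
Section~4, and the theorems are proved in Section~5. The Appendix, which the proofs do not need,
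contains an example concerning the estimates and a comment on the linearized system.

\section{Main results}

We write $\norm{\cdot}_p$ and $\norm{\cdot}_{k,p}$ for the norms of $L^p(\Omega)$ and
$W^{k,p}(\Omega)$. Constants $C$ depend only on $\Omega$ and the exponents. To $3/2<p<\infty$ we
attach the exponent $r=r(p)\in(1,3)$ and the space $\cF^p$ given by
\[
\frac1r=\frac1p+\frac13,\qquad \cF^p=[\bH_0^{r',p'}(\curl,\Omega)]' .
\]
Here $\bH_0^{r',p'}(\curl,\Omega)$ is the closure of $\boldsymbol{\mathcal D}(\Omega)$ for the norm
$\norm{\bv}_{r'}+\norm{\curl\bv}_{p'}$. In particular $\cF^2=[\bH_0^{6,2}(\curl,\Omega)]'$.

For $1\le i\le I$, let $q_i^N$ be the harmonic function that vanishes on $\Gamma_0$, is constant on
each $\Gamma_k$, and satisfies $\langle\partial_n q_i^N,1\rangle_{\Gamma_k}=\delta_{ik}$ for
$1\le k\le I$. The fields $\nabla q_i^N$ lie in $\bW^{1,q}(\Omega)$ for all $q<\infty$. They span the
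space of fields with zero divergence, curl and tangential trace \cite[Corollary 4.2]{AS1}. Throughout
the paper we assume the compatibility conditions
\begin{equation}\label{compat}
\vdiv\bg=0\ \text{ in }\Omega,\qquad \langle\bg,\nabla q_i^N\rangle=0\quad(1\le i\le I).
\end{equation}
Finally, $C_1$ and $C_2$ are constants such that $\norm{\curl\bv}_2\le C_1\norm{\bv}_{1,2}$ and
$\norm{\bv}_4\le C_2\norm{\bv}_{1,2}$, and $C_{\mathcal P}$ is the constant in \eqref{poincare} below.

\begin{theorem}[Weak solutions in $\bH^1(\Omega)$]\label{T1}
Let $\ff,\bg\in\cF^2$, $h=0$ and $P_0\in H^{-1/2}(\Gamma)$. Then \eqref{MHD} has a solution
$(\bu,\bb,P,\bal)\in\bH^1(\Omega)\times\bH^1(\Omega)\times L^2(\Omega)\times\R^I$. Every such solution
satisfies
\begin{equation}\label{est1}
\norm{\bu}_{1,2}+\norm{\bb}_{1,2}\le M,\qquad \norm{P}_2\le C(1+M)M,
\end{equation}
where $M=C\big(\norm{\ff}_{\cF^2}+\norm{\bg}_{\cF^2}+\norm{P_0}_{H^{-1/2}(\Gamma)}\big)$, and
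\begin{equation}\label{alpha}
\alpha_i=\langle\ff,\nabla q_i^N\rangle+\langle h-P_0,\nabla q_i^N\cdot\bn\rangle_\Gamma
+\int_\Omega\big((\curl\bb)\times\bb-(\curl\bu)\times\bu\big)\cdot\nabla q_i^N .
\end{equation}
The solution is unique if $C_1C_2^2M<1/C_{\mathcal P}^2$, hence in particular if
$C_1C_2^2M\le 2/(3C_{\mathcal P}^2)$.
\end{theorem}

For the next statements we set
\[
D_p=\norm{\ff}_{\cF^p}+\norm{\bg}_{\cF^p}+\norm{h}_{1,r}+\norm{P_0}_{W^{1-1/r,r}(\Gamma)},\qquad
E_p=\norm{\ff}_p+\norm{\bg}_p+\norm{P_0}_{W^{1-1/p,p}(\Gamma)} .
\]

\begin{theorem}[Weak solutions in $\bW^{1,p}(\Omega)$, $p>2$]\label{T2}
Let $2<p<\infty$, $\ff,\bg\in\cF^p$, $h=0$ and $P_0\in W^{1-1/r,r}(\Gamma)$. For every solution in
Theorem~\ref{T1}, $(\bu,\bb,P)$ belongs to
$\bW^{1,p}(\Omega)\times\bW^{1,p}(\Omega)\times W^{1,r}(\Omega)$, and
\begin{equation}\label{est2}
\norm{\bu}_{1,p}+\norm{\bb}_{1,p}+\norm{P}_{1,r}\le C(1+M)^3D_p .
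\end{equation}
\end{theorem}

\begin{theorem}[Strong solutions in $\bW^{2,p}(\Omega)$, $p\ge6/5$]\label{T3}
Let $\Omega$ be of class $\mathcal C^{2,1}$, $6/5\le p<\infty$, $\ff,\bg\in\bL^p(\Omega)$, $h=0$ and
$P_0\in W^{1-1/p,p}(\Gamma)$. For every solution in Theorem~\ref{T1}, $(\bu,\bb,P)$ belongs to
$\bW^{2,p}(\Omega)\times\bW^{2,p}(\Omega)\times W^{1,p}(\Omega)$, and
\begin{equation}\label{est3}
\norm{\bu}_{2,p}+\norm{\bb}_{2,p}+\norm{P}_{1,p}\le C(1+M)^5E_p .
\end{equation}
\end{theorem}

\begin{theorem}[Weak solutions in $\bW^{1,p}(\Omega)$, $3/2<p<2$]\label{T4}
Let $3/2<p<2$. There is $\delta=\delta(\Omega,p)>0$ with the following properties, for
$\ff,\bg\in\cF^p$, $h\in W^{1,r}(\Omega)$ and $P_0\in W^{1-1/r,r}(\Gamma)$.
\begin{itemize}
\item[\rm(i)] If $D_p\le\delta$, then \eqref{MHD} has a solution in
$\bW^{1,p}(\Omega)\times\bW^{1,p}(\Omega)\times W^{1,r}(\Omega)\times\R^I$ that satisfies
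\eqref{alpha} and $\norm{\bu}_{1,p}+\norm{\bb}_{1,p}+\norm{P}_{1,r}\le CD_p$.
\item[\rm(ii)] If $D_p\le\delta$, there is no other solution in this space, of any size.
\item[\rm(iii)] A solution in this space exists as soon as $\norm{h}_p\le\delta$, whatever the size
of $\ff$, $\bg$ and $P_0$.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with \cite{PS}]\label{compare}
These are Theorems 2.1, 2.2, 2.3 and 2.5 of \cite{PS}, that is, all the results stated there for
\eqref{MHD}, under the same hypotheses. Two points differ.

(1) In \cite{PS} the bound on $P$ in \eqref{est1} and the bounds \eqref{est2}, \eqref{est3} are
printed without the powers of $1+M$. The two forms agree up to the value of $C$ when $M$ stays
bounded, in particular in the whole range of uniqueness. For large data the printed form is false as
a bound on weak solutions, in every domain (Subsection~\ref{example}). Nor is it derived in
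\cite{PS}: Section~4 there gives $C(1+M)M$ for the pressure, and the regularity proofs in Section~6
give no bounds. Whether, for large data, one can always select \emph{some} solution obeying the
linear bounds is decided neither there nor here.

(2) Theorem~\ref{T4}(iii) is not in \cite{PS}. The argument given there for (ii) assumes that both
solutions obey the bound in (i); ours does not.
\end{remark}

\section{Notations and preliminary results}

For $1<q<\infty$ we define
\begin{gather*}
\bX^q=\{\bv\in\bW^{1,q}(\Omega):\ \bv\times\bn=\zero\text{ on }\Gamma\},\\
T:\bX^q\to L^q(\Omega)\times\R^I,\quad
T\bv=\big(\vdiv\bv,\,(\langle\bv\cdot\bn,1\rangle_{\Gamma_i})_{1\le i\le I}\big),\qquad \bV^q=\ker T .
\end{gather*}
Capital letters $U=(\bu,\bb)$ and $Y=(\bw,\bd)$ denote pairs of fields. The norm of a pair is the sum
of the two norms. We put $\WW^{k,q}=\bW^{k,q}(\Omega)\times\bW^{k,q}(\Omega)$ and
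$\bZ^q=\bV^q\times\bV^q$.

\medskip\noindent\textbf{Data and traces.}
Let $3/2<p<\infty$. Then $W^{1,r}\subset L^p$, $W^{1,p'}\subset L^{r'}$ and $W^{1,p}\subset L^3$. We
also have $\bX^{p'}\subset\bH_0^{r',p'}(\curl,\Omega)$, by the usual argument: extend by zero,
localize, translate inwards and mollify. By the Hahn--Banach theorem, $\cF^p$ consists of the
distributions $\ff=\bF+\curl\bpsi$ with $\bF\in\bL^r$ and $\bpsi\in\bL^p$, and one may take
$\norm{\bF}_r+\norm{\bpsi}_p\le2\norm{\ff}_{\cF^p}$. For any such representation, density gives
\begin{equation}\label{pairing}
\langle\ff,\bphi\rangle=\int_\Omega\bF\cdot\bphi+\int_\Omega\bpsi\cdot\curl\bphi,
\qquad\bphi\in\bX^{p'} .
\end{equation}
If $P\in L^p(\Omega)$ and $\nabla P\in\cF^p$, the trace of $P$ in $W^{-1/p,p}(\Gamma)$ is defined by
Green's formula
\begin{equation}\label{green}
\langle P,\bphi\cdot\bn\rangle_\Gamma=\langle\nabla P,\bphi\rangle+\int_\Omega P\vdiv\bphi,
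\qquad\bphi\in\bX^{p'} .
\end{equation}
This makes sense because $\bphi\mapsto\bphi\cdot\bn$ maps $\bX^{p'}$ onto $W^{1/p,p'}(\Gamma)$, and
the right side vanishes on its kernel $\bW_0^{1,p'}(\Omega)$. For $P\in W^{1,r}(\Omega)$ it is the
ordinary trace, so that $W^{1-1/r,r}(\Gamma)\subset W^{-1/p,p}(\Gamma)$. The equations in \eqref{MHD}
are understood in distributions and the boundary conditions as traces.

\medskip\noindent\textbf{Linear theory.}
We quote the following results.

\begin{theorem}\label{known}
Let $1<q<\infty$.
\begin{itemize}
\item[\rm(a)] {\rm(\cite[Theorem 9.15]{GT}, \cite[Theorem 1.1]{JK})} The Laplacian is an isomorphism
from $W^{2,q}\cap W_0^{1,q}(\Omega)$ onto $L^q(\Omega)$, and from $W_0^{1,q}(\Omega)$ onto
$W^{-1,q}(\Omega)$.
\item[\rm(b)] {\rm(\cite[Corollary 3.2 and the inf-sup condition of Lemma 5.1]{AS1})} We have
\begin{equation}\label{poincare}
\norm{\bv}_{1,2}\le C_{\mathcal P}\norm{\curl\bv}_2,\qquad\bv\in\bV^2 .
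\end{equation}
For each $L\in(\bV^{q'})'$ there is a unique $SL\in\bV^q$ such that
$\int_\Omega\curl SL\cdot\curl\bphi=L(\bphi)$ for all $\bphi\in\bV^{q'}$, and
$\norm{SL}_{1,q}\le C\norm{L}$.
\item[\rm(c)] {\rm(\cite[Corollary 5.4]{AS1})} If $\Omega$ is of class $\mathcal C^{2,1}$ and
$\bG\in\bL^q(\Omega)$ satisfies the conditions \eqref{compat}, there is
$\bv\in\bV^q\cap\bW^{2,q}(\Omega)$ with $\curl\curl\bv=\bG$ and $\norm{\bv}_{2,q}\le C\norm{\bG}_q$.
\end{itemize}
\end{theorem}

By uniqueness, $S$ does not depend on $q$. It acts on pairs componentwise. Transposing the Sobolev
and Rellich embeddings of $\bV^{p'}$, we find for $3/2<p<\infty$ that
\begin{equation}\label{Smap}
S:\bL^s(\Omega)\to\bV^p\quad\text{is bounded if }s\ge r(p),\text{ and compact if }s>r(p).
\end{equation}
By \eqref{poincare}, $\bZ^2$ is a Hilbert space for
$(U,Y)_c=\int_\Omega(\curl\bu\cdot\curl\bw+\curl\bb\cdot\curl\bd)$. We write $|\cdot|_c$ for this
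norm. If $G\in\bL^{6/5}\times\bL^{6/5}$ and $Y\in\bZ^2$, then $(SG,Y)_c=\int_\Omega G\cdot Y$.

\medskip\noindent\textbf{The lifting.}
For $(\chi,\bc)\in L^q(\Omega)\times\R^I$, let $\theta\in W^{2,q}\cap W_0^{1,q}(\Omega)$ solve
$\Delta\theta=\chi$, and put
\[
R(\chi,\bc)=\nabla\theta+\sum_{i=1}^I\big(c_i-\langle\partial_n\theta,1\rangle_{\Gamma_i}\big)\nabla q_i^N .
\]
This is the gradient of a function that is constant on each component of $\Gamma$. Hence $R$ is
bounded into $\bX^q$, and
\begin{equation}\label{R}
TR=\mathrm{Id},\qquad \curl R(\chi,\bc)=\zero .
\end{equation}

\medskip\noindent\textbf{The nonlinear term.}
For $Y=(\bw,\bd)$ and $U=(\bu,\bb)$, let
\[
N(Y,U)=\big((\curl\bw)\times\bu-(\curl\bb)\times\bd,\ -\curl(\bu\times\bd)\big).
\]
Then $|N(Y,U)|\le C(|\nabla Y||U|+|Y||\nabla U|)$. The H\"older and Sobolev inequalities give
\begin{equation}\label{prod}
\norm{N(Y,U)}_s\le C\norm{Y}_{1,q}\norm{U}_{1,m},\qquad
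\frac1s=\frac1q+\frac1m-\frac13,\quad \frac32\le q,m<3 .
\end{equation}
Let $Y\in\WW^{1,3/2}$ and $U\in\bZ^2$. Then $N(Y,U)$ is in $L^{6/5}$ and $\bu\times\bd$ is in $L^2$,
so \eqref{pairing} yields
\begin{equation}\label{skew}
\int_\Omega N(Y,U)\cdot U
=-\int_\Omega\big((\curl\bb)\times\bd\big)\cdot\bu-\int_\Omega(\bu\times\bd)\cdot\curl\bb=0 .
\end{equation}

\section{The reduced MHD system: $L^p$-theory}

In this section $3/2<p<\infty$, $\ff,\bg\in\cF^p$, $h\in W^{1,r}(\Omega)$ and
$P_0\in W^{-1/p,p}(\Gamma)$. Let $d_p$ be the sum of the norms of these four data, so that
$d_p\le CD_p$. Define
\[
U_0=\big(R(h,\zero)+SL_0,\ S\bg\big),\qquad
L_0(\bphi)=\langle\ff+\nabla h,\bphi\rangle-\langle P_0,\bphi\cdot\bn\rangle_\Gamma .
\]
Then $\norm{U_0}_{1,p}\le Cd_p$, and $U_0$ does not change if $p$ is decreased.

\begin{proposition}\label{red}
Let $U=(\bu,\bb)\in\WW^{1,p}$ and $N=(N_1,N_2)=N(U,U)$. There is $(P,\bal)\in L^p(\Omega)\times\R^I$
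such that $(\bu,\bb,P,\bal)$ solves \eqref{MHD} if and only if
\begin{equation}\label{fix}
U+SN(U,U)=U_0 .
\end{equation}
In that case the following statements hold, where $r\le s<\infty$.
\begin{itemize}
\item[\rm(1)] The pair $(P,\bal)$ is determined by $U$, formula \eqref{alpha} holds, and
$\norm{P}_p\le C(d_p+\norm{N}_r)$.
\item[\rm(2)] If $P_0\in W^{1-1/s,s}(\Gamma)$ and $\ff+\nabla h-N_1=\bF+\curl\bpsi$ with
$\bF\in\bL^s$ and $\bpsi\in\bL^p$, then $P\in W^{1,s}(\Omega)$ and
$\norm{P}_{1,s}\le C(\norm{\bF}_s+\norm{P_0}_{W^{1-1/s,s}(\Gamma)})$.
\item[\rm(3)] If $\Omega$ is of class $\mathcal C^{2,1}$, $h=0$, $P_0\in W^{1-1/s,s}(\Gamma)$ and
$\ff,\bg,N$ are in $L^s$, then $U\in\WW^{2,s}$ and
$\norm{U}_{2,s}+\norm{P}_{1,s}\le C(E_s+\norm{N}_s)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $U$ is in $L^3$, $N$ is in $L^r$ and $\bu\times\bb\in\bW^{1,r}\subset\bL^p$. The conditions of
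\eqref{MHD} on divergences, tangential traces and fluxes say that $\bu-R(h,\zero)$ and $\bb$ lie in
$\bV^p$. Equation \eqref{fix} implies this as well, so we assume it. Define $\ell_1,\ell_2\in\cF^p$
and $L\in(\bX^{p'})'$ by
\begin{gather*}
\ell_1=\ff+\nabla h-N_1-\curl\curl\bu,\qquad \ell_2=\bg-\curl(\curl\bb-\bu\times\bb),\\
L(\bphi)=\langle\ell_1,\bphi\rangle-\langle P_0,\bphi\cdot\bn\rangle_\Gamma .
\end{gather*}
By \eqref{pairing} and \eqref{R}, equation \eqref{fix} means that $L$ and $\ell_2$ vanish on
$\bV^{p'}$. The rest of \eqref{MHD} consists of $\ell_2=0$, of $\nabla P=\ell_1$, and of the boundary
condition on $P$. By \eqref{green}, the last two together are equivalent to
\begin{equation}\label{press}
L(\bphi)=-\int_\Omega P\vdiv\bphi+\sum_{i=1}^I\alpha_i\langle\bphi\cdot\bn,1\rangle_{\Gamma_i},
\qquad\bphi\in\bX^{p'}
\end{equation}
(to recover them from \eqref{press}, first take $\bphi\in\boldsymbol{\mathcal D}(\Omega)$). Thus
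\eqref{MHD} implies \eqref{fix}.

Conversely, assume \eqref{fix}. Since $\bphi-RT\bphi\in\bV^{p'}$ for all $\bphi\in\bX^{p'}$, we have
\[
L=(L\circ R)\circ T,\qquad \ell_2=(\ell_2\circ R)\circ T\qquad\text{on }\bX^{p'} .
\]
The functional $L\circ R$ on $L^{p'}(\Omega)\times\R^I$ is represented by a pair $(-P,\bal)$, and this
is \eqref{press}. By \eqref{pairing} and \eqref{R}, the curl of an $\bL^p$ field annihilates the range
of $R$. Hence $\ell_2\circ R=\bg\circ R$. This vanishes by \eqref{compat}, because the function
$\theta$ in the definition of $R$ lies in $W_0^{1,r'}(\Omega)$. So $\ell_2=0$, and \eqref{MHD} holds.

(1) Identity \eqref{press} forces $(-P,\bal)=L\circ R$. This gives uniqueness, and also the bound,
since $\curl\curl\bu$ does not contribute to $L\circ R$. Taking $\bphi=\nabla q_i^N$ and using
$\int_\Omega\nabla h\cdot\nabla q_i^N=\int_\Gamma h\,\partial_nq_i^N$ gives \eqref{alpha}.

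(2) We have $\alpha_i=\int_\Omega\bF\cdot\nabla q_i^N-\int_\Gamma P_0\,\partial_nq_i^N$, so $|\bal|$
obeys the stated bound. By Theorem~\ref{known}(a), so does the solution $Q\in W^{1,s}(\Omega)$ of
$\Delta Q=\vdiv\bF$ with the boundary values prescribed for $P$. Let
$\theta\in W^{2,p'}\cap W_0^{1,p'}\subset W_0^{1,s'}$. Then \eqref{press} with $\bphi=\nabla\theta$
gives
\[
\int_\Omega P\Delta\theta=\int_\Gamma Q\,\partial_n\theta-\int_\Omega\bF\cdot\nabla\theta
=\int_\Gamma Q\,\partial_n\theta-\int_\Omega\nabla Q\cdot\nabla\theta=\int_\Omega Q\Delta\theta .
\]
As $\Delta\theta$ is an arbitrary element of $L^{p'}(\Omega)$, we get $P=Q$.

(3) By (2), $\bG=\curl\curl\bu=\ff-N_1-\nabla P$ lies in $\bL^s$, with norm at most
$C(E_s+\norm{N}_s)$. Being the curl of an $\bL^p$ field, it satisfies \eqref{compat}. The field $\bv$
of Theorem~\ref{known}(c) lies in $\bV^p$, and $\curl\curl(\bu-\bv)=\zero$. Hence $\bu=\bv$ by
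\eqref{pairing} and the uniqueness in Theorem~\ref{known}(b). The same argument applies to
$\curl\curl\bb=\bg-N_2$.
\end{proof}

\section{The nonlinear MHD system}

It remains to study \eqref{fix}. We use the Leray--Schauder theorem in the following form
\cite[Theorem 11.3]{GT}. A continuous map $\Phi$ of a Banach space into itself that sends bounded sets
to relatively compact sets has a fixed point, provided that the solutions of $U=\tau\Phi(U)$,
$0\le\tau\le1$, form a bounded set. Both uniqueness statements come from the next lemma.

\begin{lemma}\label{diff}
Let $3/2<p\le2$, and let $U,\widetilde U\in\WW^{1,p}$ solve \eqref{fix}. Then $Y=\widetilde U-U$ lies
in $\bZ^2$, and
\[
|Y|_c^2=-\int_\Omega N(Y,U)\cdot Y .
\]
\end{lemma}

\begin{proof}
The data cancel, leaving $Y=-S\big[N(\widetilde U,Y)+N(Y,U)\big]\in\bZ^p$. Suppose that $Y\in\bZ^m$
with $p\le m<2$. By \eqref{prod} and \eqref{Smap}, $Y\in\bZ^{m_1}$, where
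$\frac1{m_1}=\frac1m-\big(\frac23-\frac1p\big)$. Since $\frac23-\frac1p>0$, finitely many steps give
$Y\in\bZ^2$. The bracket is then in $L^{6/5}$. Take the scalar product with $Y$ and use \eqref{skew}.
\end{proof}

\subsection{Existence and uniqueness: $L^2$-theory}

\begin{proof}[Proof of Theorem~\ref{T1}]
Here $U_0\in\bZ^2$. By \eqref{prod}, $N$ is a bounded bilinear map from $\bZ^2\times\bZ^2$ into
$L^{3/2}$, and $S$ is compact from $L^{3/2}$ into $\bZ^2$ by \eqref{Smap}. So $\Phi(U)=U_0-SN(U,U)$ is
continuous and compact on $\bZ^2$. If $U=\tau\Phi(U)$, then \eqref{skew} gives
$|U|_c^2=\tau(U_0,U)_c$. Therefore $|U|_c\le|U_0|_c$, and
\[
\norm{U}_{1,2}\le\sqrt2\,C_{\mathcal P}|U_0|_c\le Cd_2=:M .
\]
Thus \eqref{fix} has a solution, and all solutions obey this bound. Since
$\norm{N(U,U)}_{6/5}\le CM^2$, Proposition~\ref{red} provides $(P,\bal)$ with \eqref{est1} and
\eqref{alpha}.

Let $Y=(\bw,\bd)$ be as in Lemma~\ref{diff}. By \eqref{pairing} and H\"older's inequality,
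\begin{align*}
|Y|_c^2&=\int_\Omega\Big(-\big((\curl\bw)\times\bu\big)\cdot\bw+\big((\curl\bb)\times\bd\big)\cdot\bw
+(\bu\times\bd)\cdot\curl\bd\Big)\\
&\le C_1C_2^2\big(\norm{\bu}_{1,2}+\norm{\bb}_{1,2}\big)\big(\norm{\bw}_{1,2}^2+\norm{\bd}_{1,2}^2\big)
\le C_1C_2^2C_{\mathcal P}^2M\,|Y|_c^2 .
\end{align*}
Hence $Y=0$ if $C_1C_2^2C_{\mathcal P}^2M<1$, and $U$ determines $(P,\bal)$.
\end{proof}

\subsection{Weak solution: $L^p$-theory, $p>2$}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $2<q\le p$ and $m=\max\{2,\frac{6q}{6+q}\}$, and suppose that $U\in\WW^{1,m}$. Then
\begin{equation}\label{step}
\norm{N(U,U)}_{r(q)}\le C\norm{U}_6\norm{\nabla U}_m\le CM\norm{U}_{1,m} .
\end{equation}
By \eqref{fix} and \eqref{Smap}, $U\in\WW^{1,q}$ and $\norm{U}_{1,q}\le C(D_p+M\norm{U}_{1,m})$. We
start from $\norm{U}_{1,2}\le M\le CD_p$ and take successively $q=\min\{p,3\}$, $q=\min\{p,6\}$ and
$q=p$. At each step $m$ does not exceed the exponent already reached. We obtain
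\[
\norm{U}_{1,p}+\norm{N(U,U)}_{r(p)}\le C(1+M)^3D_p .
\]
Proposition~\ref{red}(2), applied with exponent $2$ and $s=r(p)$, gives the same bound for
$\norm{P}_{1,r(p)}$.
\end{proof}

\subsection{Strong solution: $L^p$-theory, $p\ge6/5$}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Proposition~\ref{red}(3), applied with exponent $2$ and $s=p$, it is enough to control $N=N(U,U)$
in $L^p$. If $q\ge2$ and $r(q)\le p$, then $D_q\le CE_p$. For such $q$, Theorems \ref{T1} and \ref{T2}
give $\norm{U}_{1,q}\le C(1+M)^3E_p$.

If $p<6$, take $q=\max\{2,\frac{6p}{6-p}\}$. Then
$\norm{N}_p\le C\norm{U}_6\norm{\nabla U}_q\le C(1+M)^4E_p$, as required.

If $p\ge6$, take $q=p$. Then $U$ is bounded, so $N$ is in $L^p$, $U\in\WW^{2,p}$ and $P\in W^{1,p}$.
For the estimate we use the Gagliardo--Nirenberg inequalities \cite{Nir}
\[
\norm{U}_\infty\le C\norm{U}_6^{1-a_0}\norm{U}_{2,p}^{a_0},\quad
\norm{\nabla U}_p\le C\norm{U}_6^{1-a_1}\norm{U}_{2,p}^{a_1},\qquad
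a_0=\tfrac{p}{5p-6},\quad a_1=\tfrac{3p-6}{5p-6} .
\]
Since $a=a_0+a_1<1$, Young's inequality gives
\[
\norm{N}_p\le CM^{2-a}\norm{U}_{2,p}^a\le\varepsilon\norm{U}_{2,p}+C_\varepsilon M^{6-6/p} .
\]
For small $\varepsilon$ the first term is absorbed in Proposition~\ref{red}(3). As $M\le CE_p$, this
proves \eqref{est3}.
\end{proof}

\subsection{Existence and uniqueness for $3/2<p<2$}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) By \eqref{prod} with $q=3/2$, $m=p$, and by \eqref{Smap}, there is $c=c(\Omega,p)$ such that
\[
\norm{SN(Y,U)}_{1,p}\le C\norm{N(Y,U)}_r\le c\norm{Y}_{1,p}\norm{U}_{1,p} .
\]
Let $\rho=\norm{U_0}_{1,p}\le CD_p$, and take $\delta$ so small that $4c\rho<1$. The map
$U\mapsto U_0-SN(U,U)$ sends the closed ball of radius $2\rho$ of $\WW^{1,p}$ into itself, with
Lipschitz constant at most $4c\rho$. Its fixed point solves \eqref{fix}. Proposition~\ref{red}, with
$s=r$, gives \eqref{alpha} and $\norm{P}_{1,r}\le C(D_p+\rho^2)\le CD_p$.

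(ii) By \eqref{prod},
\begin{equation}\label{small}
\Big|\int_\Omega N(Y,U)\cdot Y\Big|\le\norm{N(Y,U)}_{6/5}\norm{Y}_6\le C\norm{U}_{1,p}|Y|_c^2,
\qquad Y\in\bZ^2,\ U\in\WW^{1,p} .
\end{equation}
Apply Lemma~\ref{diff} to the solution $U$ of (i) and an arbitrary solution $\widetilde U$. We get
$|Y|_c^2\le C\delta|Y|_c^2$, so $Y=0$ if $\delta$ is small.

(iii) The space $\bL^2$ is dense in $(\bV^{p'})'$, because $\bV^{p'}$ is reflexive and has no nonzero
element orthogonal to $\bL^2$. Since $S$ maps $(\bV^{p'})'$ onto $\bV^p$ and $\bL^2$ into $\bV^2$, the
space $\bZ^2$ is dense in $\bZ^p$. Now $U_0-(R(h,\zero),\zero)\in\bZ^p$. We can therefore write
$U_0=U_1+U_2$ with $\norm{U_1}_{1,p}\le C\delta$ and $U_2\in\bZ^2$.

For small $\delta$, the contraction in (i) gives $\overline U$ with
$\overline U+SN(\overline U,\overline U)=U_1$ and $\norm{\overline U}_{1,p}\le C\delta$. Then
$\overline U+Y$ solves \eqref{fix} whenever $Y\in\bZ^2$ is a fixed point of
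\[
\Phi(Y)=U_2-S\big[N(\overline U+Y,Y)+N(Y,\overline U)\big] .
\]
By \eqref{prod}, the bracket is continuous, and bounded on bounded sets, from $\bZ^2$ into $L^s$ with
$\frac1s=\frac1p+\frac16<\frac56$. So $\Phi$ is continuous and compact by \eqref{Smap}. If
$Y=\tau\Phi(Y)$, then \eqref{skew} and \eqref{small} give
$|Y|_c^2\le|U_2|_c|Y|_c+C\delta|Y|_c^2$. Hence $|Y|_c\le2|U_2|_c$ for small $\delta$. The
Leray--Schauder theorem and Proposition~\ref{red} complete the proof.
\end{proof}

\section{Appendix}

\subsection{The estimates are not linear in the data}\label{example}

Gavrilov \cite{Gav} constructed a nonzero, compactly supported $\bv\in C^\infty(\R^3)^3$ and a smooth
function $\pi$ with $\bv\cdot\nabla\bv+\nabla\pi=\zero$ and $\vdiv\bv=0$. After adding a constant to
$\pi$, translating and dilating, we may assume that both are supported in $\Omega$. Let
$H=\pi+\frac12|\bv|^2$, so that $(\curl\bv)\times\bv+\nabla H=\zero$. Multiplying the Euler equation
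by $\boldsymbol x$ and integrating gives the classical identity $\int(|\bv|^2+3\pi)=0$. Hence
$\int H=\frac16\int|\bv|^2>0$. For every $\lambda>0$,
\[
\bu=\lambda\bv,\qquad\bb=\zero,\qquad P=\lambda^2H,\qquad\bal=\zero
\]
is a smooth solution of \eqref{MHD} with $\ff=-\lambda\Delta\bv$, $\bg=\zero$ and $h=P_0=0$. Every
norm of the data is of order $\lambda$, while every norm of $P$ is of order $\lambda^2$. So none of
\eqref{est1}, \eqref{est2}, \eqref{est3} holds without a factor depending on $M$, and the pressure
bound in \eqref{est1} has the optimal order.

\subsection{The linearized system}

The auxiliary Theorem 2.4 of \cite{PS} concerns the system in which $N(U,U)$ is replaced by $N(Y,U)$,
with $Y=(\bw,\bd)$ fixed. We have not needed it, and we do not reprove its explicit estimates or its
$\bW^{2,p}$ statement. Its unique solvability in $\bW^{1,p}$, $3/2<p<\infty$, does follow quickly from
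our reduction.

Assume $\curl\bw\in\bL^\sigma$ and $\bd\in\bW^{1,\sigma}$, where $\sigma=3/2$ if $p<3$, $\sigma>3/2$ if
$p=3$, and $\sigma=r$ if $p>3$. Then
\[
\norm{N(Y,U)}_r\le C\big(\norm{\curl\bw}_\sigma+\norm{\bd}_{1,\sigma}\big)\norm{U}_{1,p},
\qquad \bu\times\bd\in\bL^p .
\]
The proof of Proposition~\ref{red} uses only that $N$ is in $L^r$ and that $N_2$ is the curl of an
$\bL^p$ field. It therefore reduces the system to $U+KU=U_0$, where $K=SN(Y,\cdot)$ takes its values
in $\bZ^p$. It suffices to invert $\mathrm{Id}+K$ on $\bZ^p$.

If the coefficients $\curl\bw$ and $\bd$ are replaced by smooth fields, $N(Y,\cdot)$ maps into $L^p$,
and $K$ is compact by \eqref{Smap}. By approximation, $K$ is always compact on $\bZ^p$, so
$\mathrm{Id}+K$ is Fredholm of index zero. For $p\ge2$ it is injective, by the computation
\eqref{skew}, and hence bijective. For $p<2$ its closed range contains the dense subspace $\bZ^2$, so
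it is again bijective.

\end{document}
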